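\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\theta\vartheta
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\let\emptyset\varnothing
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Gal{\mathop{\rm Gal}\nolimits}
\def\lcm{\mathop{\rm lcm}\nolimits}
\def\Ux{{\underline{x}}}
\def\Uy{{\underline{y}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\def\NextEq{\setcounter{equation}{\value{Thm}}\addtocounter{Thm}{1}}
\def\qed{\hfill$\square$\par\medskip}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\qed}
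\newenvironment{ProofOf}[1]{\noindent{\bf Proof of #1.}\ }{\qed}

\begin{document}

\title{A local-global principle for orbit structures\\ in iterated monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which conjugacy classes of automorphisms of the binary tree meet the discrete iterated monodromy group of a postcritically finite quadratic polynomial. The answer is a local-global principle, and it implies the transfer of conjugacy classes between these groups that Pink asked about. In the periodic case we give a closed formula for the lowest common denominator of the orbit length generating functions, and we show that this one polynomial determines all the conjugacy classes that occur. We also show that the Grigorchuk group and its twisted twin meet the same conjugacy classes. In the opposite direction, we construct Frobenius elements over number fields with transcendental orbit length generating function, and a postcritically finite polynomial of degree~$8$ for which no common denominator exists.
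\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
\label{Intro}

Let $T$ be the infinite rooted binary tree and $W$ its automorphism group. Following Pink \cite{Pink2014}, we record the cycle structure of an element $w\in W$ in its \emph{orbit length generating function}
$$\Phi_w\ =\ \sum_{n\ge m\ge0} o_{m,n}(w)X^mY^n,$$
whose coefficient $o_{m,n}(w)$ counts the orbits of length $2^m$ on level~$n$.

\medskip
Pink's motivation came from Frobenius elements acting on trees of iterated preimages. His theorems concern the groups $\Gamma_\Ux\subset W$ of Bartholdi and Nekrashevych \cite{BN}. These depend on integers $r>s\ge0$ and a tuple $\Ux\in\{0,1\}^{r-1}$, and they include the iterated monodromy groups of all postcritically finite quadratic polynomials over~$\BC$. He proved that the series $\Phi_w$ for $w\in\Gamma_\Ux$ are rational and have a lowest common denominator~$D_\Ux$. He asked how the conjugacy classes that meet $\Gamma_\Ux$ vary with~$\Ux$, whether they carry more information than~$D_\Ux$, whether there is a formula for~$D_\Ux$, and what happens for trees of higher degree and for Frobenius elements. These questions are the subject of the present article.

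\medskip
Our main result describes all conjugacy classes of $W$ that meet~$\Gamma_\Ux$. There are two constraints. The first is $2$-adic: the class must meet the closure of~$\Gamma_\Ux$, the profinite iterated monodromy group, which up to conjugacy depends only on $(r,s)$. The second is a condition at infinity: along every path down the tree, the first return maps must eventually fall into one of finitely many explicit classes~$C_J$, indexed by the subsets $J\subset\{1,\ldots,r\}$ that are \emph{admissible} for~$\Ux$. We prove that there are no other constraints (Theorem \ref{LocGlob}).

It follows that every element of $\Gamma_\Ux$ is conjugate to an element of $\Gamma_\Uy$ precisely when every subset admissible for $\Ux$ is admissible for~$\Uy$ (Theorem \ref{Transfer}). In particular $\Gamma_{(0,\ldots,0)}$ receives the classes of all~$\Gamma_\Ux$, as Pink's analogy with quasi-split reductive groups predicts. The same method shows that no invariant of conjugacy classes separates the Grigorchuk group from its twisted twin (Theorem \ref{Twin}), which answers another of his questions.

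\medskip
In the periodic case $s=0$ we classify the admissible subsets with the help of Kneser's addition theorem. They are governed by a chain of divisors $1=d_0\,|\,d_1\,|\cdots|\,d_k=r$, read off from~$\Ux$, each step of which is either \emph{primitive} or \emph{satellite}. We obtain
$$D_\Ux\ =\ (1-2Y)(1-XY)\prod_{i\ {\rm primitive}}(1-XY^{d_i})\prod_{i\ {\rm satellite}}\lcm\bigl\{1-X^jY^{d_i}\bigm|1\le j<d_i/d_{i-1}\bigr\}$$
(Theorem \ref{Formula}), which replaces the computer calculations for $r\le10$ in \cite[\S4.8]{Pink2014}. Moreover, two groups with the same $D_\Ux$ meet exactly the same conjugacy classes (Theorem \ref{Complete}). When $r$ is prime, this applies to all $2^{r-1}-2$ non-constant tuples at once.

\medskip
We then show that the theory does not carry over to the two other settings. For a quadratic polynomial over a number field, the Frobenius element at an odd unramified prime of good reduction can have transcendental~$\Phi$ (Theorem \ref{FrobThm}). An example is $z^2+1$ with base point $-1$ at the prime $\sqrt3$ of $\BQ(\sqrt3)$. And there is a postcritically finite polynomial of degree $8$ whose orbit length generating functions are all rational, but have no common denominator (Theorem \ref{Deg8}).

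\medskip
From earlier work we use Pink's results in \cite{Pink2013} and \cite{Pink2014}, collected in Theorem \ref{Known} and Subsection \ref{0Denom}. The branching properties that we need go back to \cite{BN} and \cite{Pink2013}; we derive them in the required form. Passing conjugacy problems down the tree while keeping track of a finite quotient is a familiar technique for branch groups, see for instance Wilson-Zalesskii \cite{WZ}. Descendants appear under the name of orbit-signalizers in \cite{BBSZ}, and Ejder and Ko\c{c}ak \cite{EK} use them to construct settled elements of profinite iterated monodromy groups.

\medskip
We do not solve the hardest problem in this area, which is the first of the following.
\begin{enumerate}
\item[$\bullet$] Describe Frobenius on the preimage tree of a quadratic polynomial over a \emph{finite} field of odd characteristic. Is it settled, as Jones and Boston \cite{JB} conjecture? Can its $\Phi$ be irrational? Theorem \ref{FrobThm} does not decide this, because it relies on preimages that collide modulo the prime.
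\item[$\bullet$] Find a closed formula for $D_\Ux$ in the pre-periodic case.
\item[$\bullet$] Which postcritically finite polynomials have a common denominator? Do all cubic ones?
\end{enumerate}

\section{General definitions and results}
\label{Gen}

\subsection{Notation}
\label{Notation}

We write $W=(W\times W)\rtimes\langle\sigma\rangle$, where $\sigma$ exchanges the two halves of~$T$. Thus each element has the form $(u,v)\,\sigma^\mu$ with \emph{entries} $u,v\in W$ and $\mu\in\{0,1\}$. A subgroup is \emph{self-similar} if it contains the entries of its elements. Conjugacy means conjugacy under~$W$, unless we say otherwise. By compactness, two elements are conjugate if their restrictions to the subtree $T_n$ of height $n$ are conjugate for all~$n$.

Let $\sgn_n(w)$ be the sign of $w$ on level~$n$. For $w=(u,v)\,\sigma^\mu$ we have $\sgn_1(w)=(-1)^\mu$ and $\sgn_{n+1}(w)=\sgn_n(uv)$ for $n\ge1$. The elements with $\sgn_n(w)=-1$ for all $n\ge1$ are those that act transitively on each level. They are called \emph{odometers} and form one conjugacy class.

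\begin{Def}\label{DescDef}
The \emph{first descendants} of $(u,v)$ are $u$ and~$v$, and the only first descendant of $(u,v)\,\sigma$ is~$uv$. A \emph{chain from $w$} is an infinite sequence $w=w_0,w_1,\ldots$ in which each term is a first descendant of the preceding one. The terms $w_n$ with $n\ge1$ of such chains are the \emph{descendants} of~$w$.
\end{Def}

The element $(u,v)\,\sigma$ is conjugate to $(uv,1)\,\sigma$. Consequently two elements with the same $\mu$ are conjugate if and only if their first descendants are conjugate, up to order if $\mu=0$. We use this constantly.

Suppose that every chain from $w$ meets a given subset of~$W$. Cut off each chain at its first term in that subset. By K\"onig's lemma what remains is a finite tree, which we call the \emph{truncated tree of descendants} of~$w$.

\subsection{Gluing}
\label{Gluing}

Let $\Gamma\subset W$ be a self-similar subgroup with closure~$G$, and let $\phi$ be a continuous homomorphism from $G$ to a finite group. Assume that
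\NextEq
\begin{equation}\label{Branch}
K\times K\subset K\qquad\hbox{for}\qquad K:=\Gamma\cap\Ker(\phi).
\end{equation}
We say that $w\in\Gamma$ \emph{matches} $g\in G$ if $w$ is conjugate to $g$ and $\phi(w)=\phi(g)$.

\begin{Prop}\label{Glue}
If every chain from $g\in G$ contains an element that has a match in~$\Gamma$, then $g$ has a match in~$\Gamma$.
\end{Prop}

\begin{Proof}
By induction over the truncated tree of descendants we may assume that the first descendants of $g=(u,v)\,\sigma^\mu$ have matches. Choose $w_0=(u_0,v_0)\,\sigma^\mu\in\Gamma$ so close to $g$ that $\phi$ takes the same values on $w_0,u_0,v_0$ as on $g,u,v$. If $\mu=0$, let $u'$ and $v'$ be matches of $u$ and~$v$. If $\mu=1$, set $u':=u_0$ and choose $v'\in\Gamma$ such that $u'v'$ matches~$uv$. In both cases $w:=(u',v')\,\sigma^\mu$ is conjugate to~$g$, and
$$ww_0^{-1}\ =\ (u'u_0^{-1},v'v_0^{-1})\ \in\ K\times K\ \subset\ K.$$
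Hence $w$ lies in $\Gamma$ and matches~$g$.
\end{Proof}

\subsection{Example: the twisted twin}
\label{TwinSec}

The Grigorchuk group and its twisted twin are generated by $\sigma$ together with, respectively,
$$b=(\sigma,c),\ \ c=(\sigma,d),\ \ d=(1,b)\qquad\hbox{and}\qquad
\beta=(\gamma,\sigma),\ \ \gamma=(\sigma,\delta),\ \ \delta=(1,\beta).$$
The following facts are classical for the first group and can be found in \cite[\S\S1,\,3,\,4]{BS} for the second. The two groups have the same closure. Both are torsion groups. Both satisfy (\ref{Branch}) when $\phi$ is the restriction to~$T_3$. Both are contracting, in the sense that repeatedly taking entries of any element leads to $1$ or to one of the four generators. The groups are not isomorphic.

\begin{Thm}\label{Twin}
The Grigorchuk group and its twisted twin meet the same conjugacy classes of~$W$. In particular they have the same orbit length generating functions.
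\end{Thm}

\begin{Proof}
Consider a chain from an element of the twin. No step increases the order, and a step from $(u,v)\,\sigma$ to $uv$ halves it. So almost all steps pass to an entry, and the chain reaches $1$ or a generator. It then contains $1$ or~$\delta$. By Proposition \ref{Glue} it suffices to match $\delta$ in the Grigorchuk group.

Induction on $n$ shows that $\beta,\gamma,\delta$ are conjugate to $b,c,d$ on every~$T_n$, and hence in~$W$. Conjugating $d$ by $\sigma c\sigma=(d,\sigma)$ gives $(1,(c,\sigma))$. This agrees on $T_3$ with $\delta=(1,(\gamma,\sigma))$, because $c$ and $\gamma$ fix level~$1$. So it matches~$\delta$. Symmetrically, conjugating $\delta$ by $\sigma\gamma\sigma$ gives $(1,(\sigma,\gamma))$, which matches $d=(1,(\sigma,c))$.
\end{Proof}

\subsection{The local-global principle}
\label{Principle}

Fix integers $r>s\ge0$ and a tuple $\Ux=(x_2,\ldots,x_r)$ with entries in $\{0,1\}$. The group $\Gamma_\Ux$ is generated by the elements $b_1,\ldots,b_r$ determined by
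$$b_1=\begin{cases}(1,b_r)\,\sigma&\hbox{if $s=0$,}\\ \sigma&\hbox{if $s>0$,}\end{cases}
\qquad
\sigma^{x_i}b_i\,\sigma^{x_i}=\begin{cases}(b_r,b_s)&\hbox{if $2\le i=s+1$,}\\ (b_{i-1},1)&\hbox{if $2\le i\not=s+1$.}\end{cases}$$
It is self-similar, and we denote its closure by~$G_\Ux$. Let $\pi$ be the permutation of $\{1,\ldots,r\}$ that acts by $i\mapsto i-1$ cyclically on each of the sets $\{1,\ldots,s\}$ and $\{s+1,\ldots,r\}$.

\begin{Def}\label{AdmDef}
A subset $J\subset\{1,\ldots,r\}$ is \emph{closed} if every $\pi^n(J)$ that contains $1$ also contains $s+1$. It is \emph{admissible for~$\Ux$} if, in addition, the function $i\mapsto x_i$ is constant on every $\pi^n(J)$ that does not contain~$1$.
\end{Def}

Both properties are invariant under~$\pi$. For $s=0$ all subsets are closed.

\begin{Thm}[Pink]\label{Known}
\begin{enumerate}
\item[(a)] Every element of $\Gamma_\Ux$ has only finitely many descendants.
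\item[(b)] For $1\le i,j\le r$ we have $\sgn_i(b_j)=-1$ if and only if $i=j$. For $n>s$ the character $\sgn_n$ of $\Gamma_\Ux$ depends only on $n$ modulo $r-s$. If $s>0$, all $b_i$ have order~$2$.
\item[(c)] To each closed $J$ belongs a conjugacy class $C_J\subset W$ that is independent of~$\Ux$, with $C_\emptyset=\{1\}$. For $w\in C_J$ and $1\le i\le r$ we have $\sgn_i(w)=-1$ if and only if $i\in J$. With $h\in C_{\pi(J)}$, the element $w$ is conjugate to $(h,1)\,\sigma$ if $1\in J$, and otherwise to $(h,1)$ or, possibly if $s>0$, to $(h,b_s)$.
\item[(d)] An element of $\Gamma_\Ux$ that is its own descendant lies in $C_J$ for an admissible~$J$. Conversely $\Gamma_\Ux$ meets $C_J$ for every admissible~$J$.
\item[(e)] The conjugacy class of the subgroup $G_\Ux\subset W$ depends only on $(r,s)$.
\end{enumerate}
\end{Thm}

For (a)--(d) see \cite[\S\S4.2--4.4 and 5.2--5.5]{Pink2014}; for (e) see \cite[Thms.\;2.4.1 and 3.4.1]{Pink2013}. We can now state our main result.

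\begin{Thm}\label{LocGlob}
An element $g\in G_\Ux$ is conjugate to an element of $\Gamma_\Ux$ if and only if every chain from $g$ meets $C_J$ for some $J$ that is admissible for~$\Ux$.
\end{Thm}

The condition is necessary. Indeed, it is invariant under conjugation, and by Theorem \ref{Known} (a) every chain in $\Gamma_\Ux$ has a repeated term, to which (d) applies. Sufficiency is proved in Subsection \ref{0Proof} for $s=0$ and in Subsection \ref{1Proof} for $s>0$.

\begin{Thm}\label{Transfer}
Let $\Ux$ and $\Uy$ be tuples for the same pair $(r,s)$. Every element of $\Gamma_\Ux$ is conjugate to an element of $\Gamma_\Uy$ if and only if every subset that is admissible for $\Ux$ is admissible for~$\Uy$. This always holds for $\Uy=(0,\ldots,0)$.
\end{Thm}

\begin{Proof}
By Theorem \ref{Known} (e) any $w\in\Gamma_\Ux$ is conjugate to some $g\in G_\Uy$. Every chain from $g$ meets a class $C_J$ with $J$ admissible for~$\Ux$. So the `if' part follows from Theorem \ref{LocGlob} for~$\Uy$.

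For the `only if' part let $J$ be admissible for~$\Ux$. Then $C_J$ meets $\Gamma_\Ux$ and hence~$\Gamma_\Uy$. By Theorem \ref{Known} (c) there is a chain of elements $w_n\in\Gamma_\Uy\cap C_{\pi^n(J)}$. One of them is its own descendant. Since the signs determine the index of the class, (d) shows that some $\pi^n(J)$, and therefore $J$ itself, is admissible for~$\Uy$. Finally, for the zero tuple all closed subsets are admissible.
\end{Proof}

\section{Orbit length generating functions of Frobenius elements}
\label{Frob}

Let $f(z)=z^2+c$ be defined over a field $K$ of characteristic $\not=2$, and set $c_n:=f^n(0)$. For any $\alpha\in K$ different from all $c_n$ with $n\ge1$, the iterated preimages of $\alpha$ form a copy of~$T$, on which the absolute Galois group of $K$ acts.

\subsection{Preparations}
\label{FrobPrep}

For an element $g$ of this Galois group and $y\in K^\times$ set $\chi_g(y):=g(\sqrt y)/\sqrt y$. We recall the well-known formula
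\NextEq
\begin{equation}\label{SignFormula}
\sgn_n(g)\ =\ \chi_g(c_n-\alpha)\qquad\hbox{for all $n\ge2$.}
\end{equation}
To see it, choose one of the two preimages $\pm\sqrt{z-c}$ of each vertex $z$ of level $n-1$. Then $g$ multiplies the product of the chosen elements by $\sgn_n(g)$, and the square of this product is $f^{n-1}(c)-\alpha$.

A sequence $(\epsilon_j)_{j\ge0}$ with finitely many values is \emph{$2$-automatic} if there are only finitely many distinct sequences among the $(\epsilon_{2^ij+b})_{j\ge0}$ with $i\ge0$ and $0\le b<2^i$. This property is inherited by subsequences along arithmetic progressions. By Christol's theorem it holds for the coefficients of any algebraic power series over~$\BF_2$. See \cite[Chs.\;6 and 12]{AS}.

\begin{Lem}\label{AlgAuto}
If $\Phi_w$ is algebraic over $\BQ(X,Y)$, the sequence of signs $\sgn_n(w)$ is $2$-automatic.
\end{Lem}

\begin{Proof}
Take a non-trivial polynomial equation for $\Phi_w\in\BZ[X][[Y]]$ with coefficients in $\BZ[X,Y]$. Divide it by the largest possible power of $X-1$ and set $X=1$. Then divide by the largest possible power of $2$ and reduce modulo~$2$. This shows that $\Phi_w(1,Y)$ modulo $2$ is algebraic over $\BF_2(Y)$. Its coefficient of $Y^n$ is the parity of the number of orbits on level~$n$, which determines $\sgn_n(w)$ for $n\ge1$.
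\end{Proof}

\begin{Lem}\label{NotAuto}
Let $p$ be an odd prime and $\chi\colon\BQ_p^\times\to\{\pm1\}$ a non-trivial character. Let $\tau\in\BZ_p$ not be a non-negative integer. Then $(\chi(j-\tau))_{j\ge0}$ is not $2$-automatic.
\end{Lem}

\begin{Proof}
The function $j\mapsto\chi(j-\tau)$ on the non-negative integers takes both values in every $p$-adic neighborhood of~$\tau$, and is constant near any other point of~$\BZ_p$. So it determines~$\tau$, even when known only up to sign. Its subsequence along $2^ij+b$ is $\pm\chi(j-\tau')$ with $\tau'=(\tau-b)/2^i\in\BZ_p$, and there are infinitely many such~$\tau'$.
\end{Proof}

\subsection{Transcendence}
\label{FrobTrans}

Now let $c\in\BQ$ be such that the orbit $(c_n)$ is infinite. Let $p$ be an odd prime such that $c\in\BZ_p$ and $0$ is not periodic under $f$ modulo~$p$. Let $Z\subset\BZ_p$ be the set of limit points of the sequence~$(c_n)$.

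\begin{Lem}\label{Flow}
There exist $\ell\ge2$ and $k\ge1$ such that for each $n\ge\ell$ the map $t\mapsto c_{n+kt}$ extends to an analytic function $\theta_n\colon\BZ_p\to\BZ_p$ whose derivative has no zero. The set $Z$ is the union of the images of these functions. In particular it is non-empty and open.
\end{Lem}

\begin{Proof}
Choose $\ell\ge2$ such that $c_\ell$ is periodic modulo~$p$, say of period~$m$. Its cycle avoids $0$ and so has non-zero multiplier. For $n\ge\ell$ use the coordinate $y=(z-c_n)/p$ on the disc $c_n+p\BZ_p$. Then $f^m$ becomes a polynomial in $\BZ_p[y]$ whose reduction is an invertible affine map. For $k:=mp(p-1)$ the iterate $f^k$ is therefore congruent to $y$ modulo $p\BZ_p[y]$. For odd~$p$, the iterates of such a polynomial are interpolated by a function that is analytic in the exponent $t\in\BZ_p$ \cite[Thm.\;1]{Poonen}. This yields~$\theta_n$.

As $f^k$ is an isometry of the disc, $|\theta_n(t+h)-\theta_n(t)|$ does not depend on~$t$. Thus $|\theta_n'|$ is constant, and it is non-zero because the orbit is infinite. Hence $\theta_n$ is an open map. The description of $Z$ follows because large positive integers are dense in~$\BZ_p$.
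\end{Proof}

\begin{Thm}\label{FrobThm}
Let $\alpha\in\BQ\cap Z$ be different from all~$c_n$. Then the prime $\mathfrak p$ of $K:=\BQ(\sqrt p)$ above $p$ is unramified in the extension of $K$ generated by all iterated preimages of~$\alpha$. The orbit length generating function of a Frobenius element at $\mathfrak p$ is transcendental over $\BQ(X,Y)$.
\end{Thm}

\begin{Proof}
Let $L$ be the maximal unramified extension of~$\BQ_p$, and consider a backward orbit $z_0=\alpha$, $z_{j+1}^2=z_j-c$. The point $c$ is not periodic modulo~$p$, because its only preimage is~$0$. So $z_j-c$ is a unit for all $j$ with at most one exception. Up to the exceptional index the $z_j$ lie in~$L$, and afterwards they lie in its unique quadratic extension $L(\sqrt p)$. This proves the first assertion.

A Frobenius element at $\mathfrak p$ comes from some $g\in\Gal(\bar\BQ_p/\BQ_p)$ that acts on the residue field by $y\mapsto y^p$. The character $\chi_g$ of $\BQ_p^\times$ is then non-trivial. Write $\alpha=\theta_n(t_0)$. For large $a$ and all $t\not=t_0$ in $t_0+p^a\BZ_p$, the quotient of $\theta_n(t)-\alpha$ by $\theta_n'(t_0)(t-t_0)$ lies in $1+p\BZ_p$ and is thus a square. Write $t_0=t_1+p^a\tau$ with an integer $t_1\ge0$ and $\tau\in\BZ_p$. Since $\alpha$ is not in the critical orbit, $\tau$ is not a non-negative integer. By (\ref{SignFormula}) we have
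$$\sgn_{n+k(t_1+p^aj)}(g)\ =\ \chi_g\bigl(p^a\theta_n'(t_0)\bigr)\cdot\chi_g(j-\tau)\qquad\hbox{for all $j\ge0$.}$$
By Lemma \ref{NotAuto} the signs of $g$ are not $2$-automatic, and Lemma \ref{AlgAuto} finishes the proof.
\end{Proof}

For example take $f(z)=z^2+1$ and $p=3$, where the critical orbit modulo $p$ is $0,1,2,2,\ldots$ The map $f$ is injective on $2+3\BZ_3$ and maps the subset $Z$ onto itself. Since $f(-1)=c_2\in Z$, we have $-1\in Z$. So the theorem applies to $\alpha=-1$.

\subsection{Finite fields}
\label{FrobFinite}

Pink observed in sample calculations that Frobenius elements do not behave like elements of the groups~$\Gamma_\Ux$. Over a finite field this has a simple reason.

\begin{Prop}\label{FiniteField}
Let $K$ be finite and $g$ its Frobenius element. If $\Phi_g=\Phi_w$ for an element $w$ of some~$\Gamma_\Ux$, then the number of irreducible factors of $f^n(z)-\alpha$ is bounded.
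\end{Prop}

\begin{Proof}
We have $o_{m,n}(g)\le|K|^{2^m}$ for all~$n$, so $1$ is not a descendant of~$w$. A closed proper subset $J$ satisfies $1\notin\pi^n(J)$ for some~$n$. By Theorem \ref{Known} (c) the elements of $C_J$ then have $1$ or a conjugate of $b_s$ as a descendant, and $1$ is a descendant of~$b_s$. Hence every chain from $w$ reaches $C_{\{1,\ldots,r\}}$, the class of odometers. The truncated tree of descendants now bounds the number of orbits.
\end{Proof}

In characteristic $2$ the non-rational example of \cite[\S3]{Pink2014} is itself the series of a Frobenius element. Indeed, let $F$ denote squaring on~$\bar\BF_2$. The $n$-th preimages of $1$ under $z^2+z$ are killed by $(1+F)^{n+1}$ but not by $(1+F)^n$. Since $1+F^{2^m}=(1+F)^{2^m}$, each of them has as its degree the least power of $2$ exceeding~$n$. These are the orbit lengths that Pink finds for $b=(b,b\sigma)\,\sigma$.

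\section{Conjugacy classes and denominators: Periodic case}
\label{Periodic}

In this section $s=0$. We abbreviate $\Gamma:=\Gamma_\Ux$ and $G:=G_\Ux$.

\subsection{Exponent sums}
\label{0Exp}

Here the finite quotient of Subsection \ref{Gluing} is replaced by a lattice. For a word $w$ in the letters $b_i^{\pm1}$ let $e_i(w)$ be the exponent sum of~$b_i$, and set $e:=(e_1,\ldots,e_r)$. The recursion relations expand $w$ as $(u,v)\,\sigma^\mu$ with words $u$ and $v$ satisfying
\NextEq
\begin{equation}\label{ExpRec}
e_r(v)-e_r(u)=\mu\qquad\hbox{and}\qquad e_i(w)=e_{\pi(i)}(u)+e_{\pi(i)}(v).
\end{equation}
Indeed, these identities hold for the generators and persist under products and inverses.

\begin{Lem}\label{ExpLem}
\begin{enumerate}
\item[(a)] The map $e$ defines a homomorphism $\Gamma\to\BZ^r$, which extends to a continuous homomorphism $G\to\BZ_2^r$. The identities (\ref{ExpRec}) and $\sgn_i=(-1)^{e_i}$ hold on~$G$.
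\item[(b)] If $u,v\in\Gamma$ and $\mu\in\{0,1\}$ satisfy $e_r(v)-e_r(u)=\mu$, then $(u,v)\,\sigma^\mu\in\Gamma$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Suppose that a word $w$ acts trivially on $T_n$ with $n\ge1$. Then $\mu=0$, the words $u$ and $v$ act trivially on $T_{n-1}$, and $e_1(w)=2e_r(u)$. By induction on $n$ it follows that $e_i(w)$ is divisible by~$2^k$, where $k$ is the number of $1\le j\le n$ with $j\equiv i$ modulo~$r$. As $k\to\infty$ with~$n$, the map $e$ is well-defined and continuous. The identities extend by continuity, proving (a).

For (b) note that $b_1(1,h)b_1^{-1}=(h,1)$ for all $h\in W$. So $\Gamma$ contains $(b_i,1)$ for all $i<r$, as well as $b_1^2=(b_r,b_r)$. Therefore the group $\{h\in\Gamma\mid(h,1)\in\Gamma\}$ is normal in $\Gamma$ and contains $b_1,\ldots,b_{r-1}$, and hence the kernel $N$ of $e_r|_\Gamma$. Thus $N\times N\subset\Gamma$. Finally $(u,v)\,\sigma^\mu b_1^{-k}$ lies in $N\times N$ for $k:=e_r(u)+e_r(v)$.
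\end{Proof}

\begin{Lem}\label{Leaves}
Let $J$ be admissible.
\begin{enumerate}
\item[(a)] For any $h\in G\cap C_J$ the number $e_i(h)$ is odd for $i\in J$ and zero for $i\notin J$.
\item[(b)] Any word $w$ in the letters $b_i^{\pm1}$ with $i\in J$, such that $e_i(w)$ is odd for all $i\in J$, represents an element of~$C_J$.
\end{enumerate}
\end{Lem}

\begin{Proof}
(a) The parities are given by the signs. By Theorem \ref{Known} (c) and (\ref{ExpRec}) the element $h$ has a first descendant $h'\in G\cap C_{\pi(J)}$ with $e_i(h)=e_{\pi(i)}(h')$ for all~$i$. Repeating this reduces the second assertion to the case $i=1\notin J$. Then $h=(u,v)$ with $u=1$ or $v=1$, and so $e_1(h)=2e_r(u)=2e_r(v)=0$.

(b) If $1\notin J$, admissibility shows that $w$ is $(w',1)$ or $(1,w')$, where $w'$ is a word of the same kind for~$\pi(J)$. If $1\in J$, then $w=(u,v)\,\sigma$, and $w':=uv$ is such a word. Comparing with Theorem \ref{Known} (c), we find by induction on~$n$, for all $J$ at once, that $w$ is conjugate on $T_n$ to the elements of~$C_J$.
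\end{Proof}

\subsection{From $2$-adic to integral solutions}
\label{0Proof}

\begin{ProofOf}{Theorem \ref{LocGlob} for $s=0$}
Let $g\in G$ satisfy the condition, and consider its truncated tree of descendants. Attach to each node $h$ a vector $\epsilon(h)$ of $r$ unknowns, and impose the equations
$$\begin{array}{ll}
\epsilon_r(u)=\epsilon_r(v)\ \hbox{ and }\ \epsilon_i(h)=\epsilon_{\pi(i)}(u)+\epsilon_{\pi(i)}(v)&\hbox{at an inner node $h=(u,v)$,}\\[3pt]
\epsilon_i(h)=\epsilon_{\pi(i)}(uv)&\hbox{at an inner node $h=(u,v)\,\sigma$,}\\[3pt]
\epsilon_i(h)=0\ \hbox{ for all $i\notin J$}&\hbox{at a leaf $h\in C_J$.}
\end{array}$$
This is a finite homogeneous linear system with integer coefficients. By Lemmas \ref{ExpLem} (a) and \ref{Leaves} (a) the vectors $e(h)$ solve it over~$\BZ_2$. Since $\BZ_2$ is flat over~$\BZ$, the integral solutions are dense in the $2$-adic ones. Fix an integral solution with $\epsilon(h)\equiv e(h)$ modulo $2$ at all nodes.

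Starting from the leaves we construct elements $w_h\in\Gamma$ that are conjugate to $h$ and satisfy $e(w_h)=\epsilon(h)$. At a leaf $h\in C_J$ the product $\prod_{i\in J}b_i^{\epsilon_i(h)}$ has these properties by Lemma \ref{Leaves}. At an inner node $h=(u,v)$ we take $w_h:=(w_u,w_v)$. At an inner node $h=(u,v)\,\sigma$ the number $e_r(uv)$ is odd by (\ref{ExpRec}), so $\epsilon_r(uv)=2k+1$ for an integer~$k$, and we take $w_h:=(b_r^k,\,b_r^{-k}w_{uv})\,\sigma$. In both cases $w_h$ lies in $\Gamma$ by Lemma \ref{ExpLem} (b), is conjugate to~$h$, and has the right exponent sums by (\ref{ExpRec}). At the root we obtain the desired conjugate of~$g$.
\end{ProofOf}

\subsection{Admissible subsets}
\label{0Adm}

Identify $\{1,\ldots,r\}$ with $R:=\BZ/r\BZ$ by $i\mapsto i-1$. Then $\Ux$ becomes a coloring $x$ of $R\setminus\{0\}$ with two colors, and $J\subset R$ is admissible if and only if each translate of $J$ that avoids $0$ is monochromatic.

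\begin{Def}\label{BlockDef}
A divisor $d$ of $r$ is a \emph{period} if every coset of $dR$ other than $dR$ is monochromatic. A \emph{block} is a pair $(d,e)$ with $d\,|\,e\,|\,r$ such that $d$ is a period and $dR\setminus eR$ is monochromatic.
\end{Def}

\begin{Prop}\label{AdmProp}
A non-empty subset $J\subset R$ is admissible if and only if there is a block $(d,e)$ such that $J$ is a union of cosets of $eR$ contained in one coset of~$dR$.
\end{Prop}

\begin{Proof}
Given such a block, a translate of $J$ that avoids $0$ lies in a non-zero coset of $dR$ or in $dR\setminus eR$. So $J$ is admissible.

Conversely let $J$ be admissible. Let $dR$ be the subgroup generated by $J-J$, and $eR\subset dR$ the stabilizer of~$J$. After a translation we have $J\subset dR$. For $i\notin dR$ and $j,j'\in J$, the translate $i-j+J$ avoids $0$ and contains both $i$ and $i+j'-j$. Hence $d$ is a period.

Let $U:=dR\setminus(-J)$, so that $t+J$ avoids $0$ for $t\in U$. An element $i\in dR$ fails to lie in $U+J$ if and only if $j-i\in J$ for all $j\in J$. Therefore $U+J=dR\setminus eR$. Suppose that both colors occur in this set. Sorting the translates by color gives a partition $U=U_0\sqcup U_1$ into non-empty sets for which $U_0+J$ and $U_1+J$ are disjoint. The stabilizer $H$ of $U_\nu+J$ is a proper subgroup of~$dR$, so $J$ meets at least two of its cosets. Kneser's theorem \cite{Kneser} now gives
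$$|U_\nu+J|\ \ge\ |U_\nu+H|+|J+H|-|H|\ \ge\ |U_\nu|+\tfrac12|J|,$$
an estimate due to Olson \cite{Olson}. Adding the two inequalities yields $|dR\setminus eR|\ge|U|+|J|=|dR|$, which is absurd. Thus $(d,e)$ is a block.
\end{Proof}

We say that $(d,e)$ \emph{contains} $(d',e')$ if $d\,|\,d'\,|\,e'\,|\,e$. Directly from the definition, every pair contained in a block is a block. In particular both entries of a block are periods.

\begin{Lem}\label{Cross}
If $d$ and $e$ are periods and neither divides the other, then $(\gcd(d,e),\lcm(d,e))$ is a block.
\end{Lem}

\begin{Proof}
Call this pair $(g,l)$. Within a coset of~$gR$, every coset of $dR$ meets every coset of~$eR$. So each non-zero coset of $gR$ is monochromatic. The group $gR$ itself contains non-zero cosets of both $dR$ and~$eR$. For the same reason these all have one color, and together they cover $gR\setminus lR$.
\end{Proof}

Call a period $d$ \emph{essential} if there is no block $(d',e')$ with $d'\,|\,d\,|\,e'$ and $d'\not=d\not=e'$. By Lemma \ref{Cross} an essential period is comparable under divisibility with every period. So the essential periods form a chain
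$$1=d_0\ |\ d_1\ |\ \cdots\ |\ d_k=r,\qquad\hbox{with}\quad m_i:=d_i/d_{i-1}\ge2.$$
We call the index $1\le i\le k$ \emph{satellite} if $(d_{i-1},d_i)$ is a block, and \emph{primitive} otherwise. These names are borrowed from the two kinds of renormalization of quadratic polynomials. If $m_i=2$, then $d_{i-1}R\setminus d_iR$ is a single coset of $d_iR$, so $i$ is satellite.

\begin{Prop}\label{Blocks}
The blocks are the pairs $(d_i,d_i)$ and the pairs contained in $(d_{i-1},d_i)$ for satellite~$i$.
\end{Prop}

\begin{Proof}
All these pairs are blocks. Any block other than a $(d_i,d_i)$ is contained in a maximal block $(d,e)$ with $d\not=e$. It suffices to show that $d$ and $e$ are essential, for they are then consecutive in the chain.

Suppose that $d$ lies strictly inside a block $(d',e')$. The monochromatic sets $d'R\setminus e'R$ and $dR\setminus eR$ both contain~$d$, and they cover $d'R\setminus eR$. So $(d',e)$ is a larger block, a contradiction.

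Suppose that $e$ lies strictly inside a block $(d',e')$. Then $d$ and $d'$ are proper divisors of~$e$. They both lie in $dR\setminus eR$ if $d\,|\,d'$, in $d'R\setminus e'R$ if $d'\,|\,d$, and otherwise in the monochromatic set provided by Lemma \ref{Cross}. Hence $x(d)=x(d')$. The sets $dR\setminus eR$ and $d'R\setminus e'R$ therefore have the same color, and they cover $dR\setminus e'R$. So $(d,e')$ is a larger block, again a contradiction.
\end{Proof}

\subsection{The lowest common denominator}
\label{0Denom}

Regard a subset $J\subset R$ as a periodic set of integers, list its non-negative elements as $n_0<n_1<\ldots$, and set $\Psi_J:=\sum_{\nu\ge0}X^\nu Y^{n_\nu+1}$. By \cite[\S\S4.7--4.8]{Pink2014}, the lowest common denominator $D_\Ux$ of the $\Phi_w$ for $w\in\Gamma_\Ux$ is $1-2Y$ times that of the $\Psi_J$ for all admissible~$J$.

Each irreducible factor of $1-X^aY^b$, for $a,b\ge1$, is a cyclotomic polynomial in a monomial whose exponents have the ratio $a/b$. We call this ratio its \emph{slope}.

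\begin{Thm}\label{Formula}
We have $D_\Ux=(1-2Y)(1-XY)L_1\cdots L_k$, where
$$L_i\ :=\ \begin{cases}1-XY^{d_i}&\hbox{if $i$ is primitive,}\\[3pt]
\lcm\{1-X^jY^{d_i}\mid 1\le j<m_i\}&\hbox{if $i$ is satellite.}\end{cases}$$
\end{Thm}

\begin{Proof}
By Propositions \ref{AdmProp} and \ref{Blocks} a non-empty admissible set $J$ is of one of two kinds. Either it is a coset of some~$d_iR$, and then $\Psi_J$ is a power of $Y$ divided by $1-XY^{d_i}$. Or, for a satellite index~$i$, it is a union of $j<m_i$ cosets of $d_iR$ within one coset of $d_{i-1}R$, and then $(1-X^jY^{d_i})\Psi_J$ is a polynomial. For $J=\{0,d_{i-1},\ldots,(j-1)d_{i-1}\}+d_iR$ this polynomial is
$$Y\cdot\frac{1-(XY^{d_{i-1}})^j}{1-XY^{d_{i-1}}},$$
which is coprime to $1-X^jY^{d_i}$ because $j/d_i<1/d_{i-1}$. So the lowest common denominator of the $\Psi_J$ is the least common multiple of $1-XY$ and all~$L_i$. These are pairwise coprime, since the slopes of $L_i$ lie in the interval $[1/d_i,\,1/d_{i-1})$.
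\end{Proof}

\begin{Thm}\label{Complete}
For tuples $\Ux$ and $\Uy$ with $s=0$ and the same~$r$, the following are equivalent:
\begin{enumerate}
\item[(a)] The groups $\Gamma_\Ux$ and $\Gamma_\Uy$ meet the same conjugacy classes of~$W$.
\item[(b)] They have the same set of orbit length generating functions.
\item[(c)] $D_\Ux=D_\Uy$.
\item[(d)] The tuples have the same essential periods and the same satellite indices.
\end{enumerate}
\end{Thm}

\begin{Proof}
Clearly (a) implies (b), and (b) implies (c). By Propositions \ref{AdmProp} and \ref{Blocks} the data in (d) determine the admissible sets, so (d) implies (a) by Theorem \ref{Transfer}.

It remains to recover these data from~$D_\Ux$. Suppose that $d_{i-1}<r$ is known, and let $\lambda/d_{i-1}$ be the largest slope of $D_\Ux$ below $1/d_{i-1}$. By Theorem \ref{Formula} we have $\lambda=1-1/m_i\ge\frac12$ if $i$ is satellite, and $\lambda=1/m_i\le\frac13$ if $i$ is primitive. So $\lambda$ determines both $d_i$ and the nature of~$i$.
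\end{Proof}

\section{Conjugacy classes: Pre-periodic case}
\label{Preperiodic}

In this section $s>0$. Again we abbreviate $\Gamma:=\Gamma_\Ux$ and $G:=G_\Ux$.

\subsection{A finite quotient}
\label{1Quot}

We assume for now that $r\ge3$ and construct a homomorphism $\phi$ satisfying (\ref{Branch}). Let $N\subset\Gamma$ be the normal subgroup generated by the $b_j$ with $j\not=s,r$. Thus $\Gamma/N$ is generated by the images of the involutions $b_s$ and~$b_r$.

\begin{Lem}\label{NLem}
We have $N\times N\subset\Gamma$. The group $\Gamma/N$ has order at most~$8$, and it is abelian unless $s=1$ or $(r,s)=(3,2)$.
\end{Lem}

\begin{Proof}
Since $\sigma\in\Gamma$, the group $\Gamma$ contains $(b_r,b_s)$ and $(b_s,b_r)$, as well as $(b_j,1)$ for all $j\not=s,r$. Conjugating the latter elements by products of all these shows that $N\times1\subset\Gamma$. This gives the first assertion.

If $s=1$, then $(\sigma b_r)^2=(b_{r-1},b_{r-1})$ and hence $(b_sb_r)^4=1$. From now on let $s\ge2$, so that $\sigma\in N$. If $r\ge s+2$, each of $b_s$ and $b_r$ has a trivial entry. Then $b_r$ commutes with $b_s$ or with $\sigma b_s\sigma$, and $\Gamma/N$ is abelian.

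If $r=s+1$, then modulo $N$ we have $b_r\equiv(b_r,b_s)$ and $b_s\equiv(1,b_{s-1})$. For $s=2$ the product $(b_3,b_2\sigma)$ of these has order~$4$. For $s\ge3$ the group $N$ contains $b_2$ and hence $(1,\sigma)$, so that also $b_s\equiv(1,\sigma b_{s-1}\sigma)$. As each of $b_s$ and $b_{s-1}$ has a trivial entry, one of the two representatives of $b_s$ commutes with $(b_r,b_s)$.
\end{Proof}

Let $D:=\{\pm1\}^2\rtimes\langle\sigma\rangle$, a dihedral group of order~$8$. A character $\lambda\colon W\to\{\pm1\}$ induces the homomorphism
$$\kappa_\lambda\colon W\to D,\qquad(u,v)\,\sigma^\mu\mapsto(\lambda(u),\lambda(v))\,\sigma^\mu.$$
Abbreviate $\underline{\sgn}:=(\sgn_1,\ldots,\sgn_r)$. We distinguish three cases.

\medskip
\emph{Case 1: $s\ge2$ and $r\ge4$.} Here $N$ contains the kernel of $(\sgn_s,\sgn_r)$ on~$\Gamma$. We set $\phi:=\underline{\sgn}$.

\medskip
\emph{Case 2: $s=1$.} Let $\kappa:=\kappa_\lambda$ for $\lambda:=\sgn_{r-1}$. It kills $b_2,\ldots,b_{r-1}$ and sends $b_1$ and $b_r$ to generators of~$D$. By Lemma \ref{NLem} its kernel on $\Gamma$ is~$N$. We set $\phi:=(\underline{\sgn},\kappa)$.

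\medskip
\emph{Case 3: $(r,s)=(3,2)$.} Let $\kappa:=\kappa_\lambda$ for $\lambda:=\sgn_1\sgn_2$. Then $\kappa(b_2)$ and $\kappa(b_3)$ lie in $\{(1,-1),(-1,1)\}$, and $\kappa(\Gamma)=D$. Write $t:=\kappa(b_1)$ and $z:=(-1,-1)$. Let $H$ be the image of $\Gamma$, or equivalently of~$G$, under
$$W\to(D\times D)\rtimes\langle\sigma\rangle,\qquad(u,v)\,\sigma^\mu\mapsto(\kappa(u),\kappa(v))\,\sigma^\mu.$$
Up to the order of their entries, the generators go to $\sigma$, $(t,1)$ and $(\kappa(b_3),\kappa(b_2))$. The commutator of $t$ with $\kappa(b_2)$ or $\kappa(b_3)$ is~$z$, and $\kappa(b_2b_3)\in\{1,z\}$. So all three generators normalize the group $M$ of order $8$ generated by $\sigma$, $(t,t)$ and $(z,z)$. Let $\rho\colon G\to H/M$ be the resulting homomorphism. It kills~$b_1$. Its image is non-abelian, because the commutator of $b_2$ and $b_3$ goes to $(z,1)$ or $(1,z)$, which is not in~$M$. By Lemma \ref{NLem} the image is dihedral of order~$8$, and the kernel of $\rho$ on $\Gamma$ is~$N$. We set $\phi:=(\underline{\sgn},\kappa,\rho)$.

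\begin{Lem}\label{BranchLem}
In all three cases $\phi$ satisfies (\ref{Branch}).
\end{Lem}

\begin{Proof}
We have $K\subset N$, so $K\times K\subset\Gamma$ by Lemma \ref{NLem}. Each component of $\phi((u,v))$ is computed from components of $\phi(u)$ and $\phi(v)$: the signs and $\kappa$ from the signs, and $\rho$ from~$\kappa$. Hence $\phi$ is trivial on $K\times K$.
\end{Proof}

\subsection{Matching the classes $C_J$}
\label{1Proof}

\begin{Lem}\label{MatchLem}
If $r\ge3$ and $J$ is admissible, every $g\in G\cap C_J$ has a match in~$\Gamma$.
\end{Lem}

\begin{Proof}
By Theorem \ref{Known} (d) there exists $w\in\Gamma\cap C_J$. It has the same signs as~$g$, which settles Case~1. In the other cases $\kappa(w)$ and $\kappa(g)$ are conjugate in~$D$, because $\kappa$ is defined on all of~$W$. Since $\kappa(\Gamma)=D$, we can make them equal by conjugating $w$ within~$\Gamma$. This settles Case~2.

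In Case 3 the signs $\sgn_2$ and $\sgn_3$ show that $\rho(w)$ and $\rho(g)$ agree modulo the center, which has order~$2$. The closed sets are $\emptyset$, $\{3\}$, $\{2,3\}$, $\{1,3\}$ and $\{1,2,3\}$. For the first we have $g=w=1$. For the next three let $h$ be $b_2$, $b_2$ and $b_2b_3$, respectively. Then $\kappa(h)$ commutes with $\kappa(w)$, while $\rho(h)$ does not commute with $\rho(w)$. So one of $w$ and $hwh^{-1}$ matches~$g$. For the last set $g$ is an odometer. By Theorem \ref{Known} (b) so is every element of $\Gamma$ with the same image under~$\phi$, and such elements exist by density.
\end{Proof}

\begin{ProofOf}{Theorem \ref{LocGlob} for $s>0$}
For $r\ge3$ combine Lemmas \ref{BranchLem} and \ref{MatchLem} with Proposition \ref{Glue}. For $(r,s)=(2,1)$ the element $a:=b_1b_2$ is an odometer, and $G=a^{\BZ_2}\rtimes\langle b_1\rangle$ is pro-dihedral. Each element outside $a^{\BZ_2}$ is conjugate to $b_1$ or~$b_2$. For a unit $u\in\BZ_2^\times$ the element $a^u$ is again an odometer, so $a^{2^mu}$ is conjugate to~$a^{2^m}$. Thus every element of $G$ is conjugate to one of~$\Gamma$.
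\end{ProofOf}

Theorem \ref{Complete} does not extend to this case. For $(r,s)=(3,1)$ the tuples $(0,0)$ and $(0,1)$ have the same denominator $(1-2Y)(1-Y^2)(1-XY)$ by \cite[\S5.7]{Pink2014}. But $\{2,3\}$ is admissible only for the first, so by Theorem \ref{Transfer} the two groups meet different conjugacy classes.

\section{A polynomial without common denominator}
\label{Higher}

\subsection{Trees of higher degree}
\label{HigherDef}

Let $w$ be an automorphism of the rooted $d$-ary tree; in this section groups act on the right. Introduce a variable $X_p$ for each prime $p\le d$, and set $[k]:=\prod_pX_p^{\nu_p}$ for $k=\prod_pp^{\nu_p}$. Define $\Phi_w$ as the sum of $[k]Y^n$ over all orbits of~$w$, where $k$ is the length and $n$ the level of the orbit. For $d=2$ this is the previous definition.

The element $w$ consists of a permutation of level $1$ and an entry at each vertex of that level. To a cycle $C$ of the permutation we attach the product $w_C$ of the entries along~$C$, which is well-defined up to conjugacy. The orbits of $w$ below $C$ correspond to the orbits of~$w_C$, so that
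\NextEq
\begin{equation}\label{HigherRec}
\Phi_w\ =\ 1+Y\sum_C\,[\,|C|\,]\,\Phi_{w_C}.
\end{equation}

\subsection{The example}
\label{HigherEx}

Take $d=8$ and label level $1$ by $0,\ldots,7$. Define two automorphisms recursively by
$$\begin{array}{lll}
a:&\hbox{permutation }(0\ 1)(2\ 4\ 5\ 6),&\hbox{entry $a$ at the vertex $1$,}\\[3pt]
b:&\hbox{permutation }(1\ 2\ 3)(5\ 7),&\hbox{entry $b$ at the vertex $0$,}
\end{array}$$
all other entries being trivial.

\begin{Lem}\label{IsIMG}
The group $\langle a,b\rangle$ is the iterated monodromy group of a postcritically finite polynomial $f$ of degree $8$ over~$\BC$.
\end{Lem}

\begin{Proof}
The two permutations generate a transitive group and have nine cycles altogether. So they describe a bicolored plane tree with edges $0,\ldots,7$. By the Riemann existence theorem this tree is $f^{-1}([0,1])$ for a polynomial $f$ whose finite critical values are $0$ and~$1$, with the given permutations as monodromy. Choose the affine coordinate in the source so that the ends of edge $0$ lying over $0$ and $1$ are the points $0$ and~$1$. Then $f$ fixes both critical values and is postcritically finite.

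Let $a$ and $b$ be the standard loops around $0$ and $1$ based at~$\frac12$. To compute their lifts up to homotopy, we may move the tree by an isotopy of $\BC$ fixing $0$ and $1$ until edge $0$ is the segment $[0,1]$, with its preimage of the base point at~$\frac12$. Connect the base point to its other preimages along the tree, going around the vertex $0$ by the lift of $a$ from edge $0$ to edge~$1$. All vertices other than $0$ and $1$ are unpunctured. So, when closed up by the connecting paths, all lifts become trivial except two: the lift of $a$ from edge $1$ to edge $0$ becomes~$a$, and the lift of $b$ at edge $0$ becomes~$b$. This is the stated recursion.
\end{Proof}

\begin{Lem}\label{Halving}
Set $w(x,y):=a^xba^yb$. Let $x>0$ be even and $y>0$ with $x+y\equiv1$ modulo~$4$. Set $k:=7$ if $4\,|\,x$, and $k:=6$ otherwise. Then
$$\Phi_{w(x,y)}\ =\ 1+\frac{[8-k]\,Y}{1-8Y}+[k]\,Y\,\Phi_{w(x/2,\,y+x/2)}.$$
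\end{Lem}

\begin{Proof}
The permutation of $w(x,y)$ on level $1$ is
$$(0\ 2\ 1\ 4\ 7\ 6\ 3)(5)\quad\hbox{if $4\,|\,x$,}\qquad\qquad(0\ 2\ 5\ 1\ 6\ 3)(4\ 7)\quad\hbox{otherwise.}$$
In both cases the entries at $0$, $1$ and $3$ are
$$a^{x/2}\,b\,a^{(y-1)/2},\qquad a^{x/2},\qquad a^{(y+1)/2}\,b,$$
and all others are trivial. The long cycle visits these three vertices in this order, and so yields $w(x/2,\,y+x/2)$. The short cycle yields the identity, whose series is $1/(1-8Y)$. Now apply (\ref{HigherRec}).
\end{Proof}

\begin{Thm}\label{Deg8}
All elements of the iterated monodromy group of $f$ have rational orbit length generating functions, but these have no common denominator. More precisely, for each $n\ge2$ the denominator for the element $a^{2^n}bab$ has the irreducible factor $1-X_2X_3X_7^{n-1}Y^n$.
\end{Thm}

\begin{Proof}
Each letter of a word $w$ in $a^{\pm1}$ and $b^{\pm1}$ contributes one letter to one of its entries. So the words $w_C$ are no longer than~$w$. As in \cite[\S2.4]{Pink2014}, the relations (\ref{HigherRec}) for the words of bounded length form a finite linear system, whose matrix is congruent to the identity modulo~$Y$. This proves rationality.

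Apply Lemma \ref{Halving} $n$ times, starting with $w:=w(2^n,1)$. The value of $k$ is $7$ in the first $n-1$ steps and $6$ in the last. We arrive at $w(1,2^n)$, which is conjugate to~$w$. Hence
$$(1-8Y)\,\bigl(1-X_2X_3X_7^{n-1}Y^n\bigr)\,\Phi_w$$
is a polynomial. The same calculation shows that $w$ has an orbit of length $(6\cdot7^{n-1})^j$ for every~$j$, so $(1-8Y)\Phi_w$ is not a polynomial. The middle factor is irreducible, being linear in $X_3$ with constant term~$1$. It therefore divides the denominator of~$\Phi_w$.
\end{Proof}

\end{document}
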